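# Large gap asymptotics on any number of intervals and isomonodromic tau functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotics of the sine kernel determinant on a union of $n$ large intervals were found by Widom and by Deift, Its and Zhou, up to a multiplicative constant. This constant has since been computed for $n=1,2$. We compute it for every $n$. We also solve the constant problem for the Bessel kernel on any number of intervals, and for the Airy kernel on a half-line together with any number of intervals. The proof embeds each determinant in a tau function of infinitely many times, obtained by dressing a bare Riemann–Hilbert problem. The extra times let us shrink the gaps to points without leaving the asymptotic regime.

## 1 Introduction and results

The sine point process has no points in a bounded set $A\subset\mathbb R$ with probability $\det(1-K_{\sin})_{L^2(A)}$, where $K_{\sin}(x,y)=\frac{\sin(x-y)}{\pi(x-y)}$. We take $A=sI$ and let $s\to+\infty$, where
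$$I=I_1\cup\dots\cup I_n,\qquad I_j=[a_j,b_j],\qquad a_1<b_1<\dots<a_n<b_n .$$
As a function of the endpoints, this determinant is an isomonodromic tau function [JMMS].

For one interval,
$$\log\det(1-K_{\sin})_{L^2(-s,s)}=-\frac{s^2}2-\frac14\log s+c_0+O(s^{-1}),\qquad c_0=\frac{\log2}{12}+3\zeta'(-1).\tag{1.1}$$
The constant was predicted by Dyson [Dy] and established in [Kr, Eh1, DIKZ].

For several intervals, Widom [Wi] found the leading term. Deift, Its and Zhou [DIZ] expanded the logarithmic derivative in $s$ in terms of theta functions. Integrating their expansion leaves a constant undetermined, and gives the coefficient of $\log s$ only as a time average. Fahs and Krasovsky [FK] determined both for $n=2$. To our knowledge the problem has remained open for $n\ge3$. The purpose of this paper is to solve it, together with its analogues at the edge of the spectrum.

We need some notation, which covers two situations.

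- In the *bulk case* we set $w:=1$ and $o:=1$.
- In the *edge case* there is one more point $b_0<a_1$. We set $I_0:=(-\infty,b_0]$, $w:=\sqrt{z-b_0}$ (principal branch) and $o:=0$.

Let $\rho(z):=\prod_{j=1}^n\sqrt{(z-a_j)(z-b_j)}$, analytic off $I$, with $\rho\sim z^n$ at infinity. The Riemann surface of $w\rho$ has genus $n-o$, and its first sheet is the complement of $I_o\cup\dots\cup I_n$. Let $C_j$ be a counterclockwise loop around $I_j$, let $C:=C_1\cup\dots\cup C_n$, and abbreviate
$$\int^{(k)}:=\sum_{l=o}^{k-1}\int_{b_l}^{a_{l+1}} .$$
For $o<j,k\le n$, normalize the holomorphic differentials by $\oint_{C_k}du_j=\delta_{jk}$, and put
$$\mathbb B_{jk}:=2\int^{(k)}du_j,\qquad \theta(\Omega):=\sum_{k\in\mathbb Z^{n-o}}e^{i\pi k^\top\mathbb Bk+2\pi i k^\top\Omega}.$$
The period matrix $\mathbb B$ is purely imaginary, so $\theta>0$ at real arguments by Poisson summation. In genus zero, $\theta:=1$. Finally, put
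$$\Delta:=\prod_{1\le j<k\le n}(a_k-a_j)\prod_{o\le j<k\le n}(b_k-b_j).$$

**Theorem 1.1.** *Let $q$ be the monic polynomial of degree $n$ with $\oint_{C_j}q\,dz/\rho=0$ for $j=1,\dots,n$. Define $\mathsf a$ by $q/\rho=1+\mathsf a z^{-2}+O(z^{-3})$, and let $V_j:=\frac1\pi\int^{(j)}q\,dz/\rho$ for $j=2,\dots,n$. Then for every $n\ge1$, as $s\to+\infty$,*
$$\begin{aligned}\log\det(1-K_{\sin})_{L^2(sI)}={}&-\mathsf a s^2-\frac n4\log s+\log\frac{\theta(sV)}{\theta(0)}\\&+\frac14\log\Delta-\frac18\sum_{j=1}^n\log|q(a_j)q(b_j)|+nc_0+O(s^{-1}).\end{aligned}\tag{1.2}$$

No arithmetic condition on $V$ is needed. For $n=2$ this is the theorem of [FK]. Formula (1.2) is the natural extrapolation of that theorem, and to our recollection it is proposed there as a conjecture. Our contribution is the proof.

At the edge we consider the Bessel kernel of order $\alpha>-1$ and the Airy kernel,
$$K_{\rm Be}(x,y)=\frac{J_\alpha(\sqrt x)\sqrt yJ_\alpha'(\sqrt y)-\sqrt xJ'_\alpha(\sqrt x)J_\alpha(\sqrt y)}{2(x-y)},\qquad K_{\rm Ai}(x,y)=\frac{{\rm Ai}(x){\rm Ai}'(y)-{\rm Ai}'(x){\rm Ai}(y)}{x-y}.$$
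In each of three cases we define a determinant $P_n(s)$, an index $\nu$, a phase $\vartheta$ and a rational function $Q^*$.

**(B)** $P_n$ is $\det(1-K_{\rm Be})$ on $s^2I$, with $b_0=0<a_1$, and
$$\nu=\alpha,\qquad\vartheta=sw,\qquad Q^*=\tfrac s2z^n.$$

**(B′)** $P_n$ is $\det(1-K_{\rm Be})$ on $s^2([0,b_0]\cup I)$, with $0<b_0<a_1$, and
$$\nu=0,\qquad\vartheta=sw-\alpha\arctan\frac w{\sqrt{b_0}},\qquad Q^*=\frac s2z^n-\frac{\alpha\sqrt{b_0}\,\rho(0)}{2z}.$$

**(A)** $P_n$ is $\det(1-K_{\rm Ai})$ on $-s^{2/3}(I_0\cup I)$, with $0<b_0<a_1$, and
$$\nu=0,\qquad\vartheta=s\left(\tfrac23w^3+b_0w\right),\qquad Q^*=sz^{n+1}-\frac s2\Big(b_0+\sum_{j=1}^n(a_j+b_j)\Big)z^n.$$

Let $Q$ be $Q^*$ plus the polynomial of degree less than $n$ for which $\oint_{C_j}Q\,dz/(w\rho)=0$, $j=1,\dots,n$. Put
$$\mathcal E:=\frac1{2\pi i}\oint_C\frac{\vartheta\,Q}{w\rho}\,dz,\qquad\Omega_j:=\frac1\pi\int^{(j)}\frac{Q\,dz}{w\rho}-\frac\nu2,\qquad\lambda:=\lim_{z\to b_0}\frac Q{w\rho\,\vartheta'}.\tag{1.3}$$
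Both $Q$ and $\Omega$ are affine in $s$, and $\mathcal E$ is a quadratic polynomial in $s$.

**Theorem 1.2.** *In the cases* (B), (B′), (A), *for every $n\ge1$, as $s\to+\infty$,*
$$\begin{aligned}\log\frac{P_n(s)}{P_0(s)}={}&-\mathcal E+\log\frac{\theta(\Omega)}{\theta(0)}+\frac14\log\Delta-\frac18\sum_{j=1}^n\log|Q(a_j)Q(b_j)|\\&-\frac18\log|\rho(b_0)|-\frac{1-4\nu^2}8\log\lambda+nc_0+O(s^{-1}).\end{aligned}\tag{1.4}$$

Here $P_0$ is the determinant with $I=\emptyset$, whose asymptotics are known. In case (B), $P_0=1$. In case (B′), with $r=s^2b_0$ and $G$ the Barnes function [Eh2, DKV],
$$\log P_0=-\frac r4+\alpha\sqrt r-\frac{\alpha^2}4\log r+\log\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}+o(1).$$
In case (A), with $r=s^{2/3}b_0$ [DIK, BBD],
$$\log P_0=-\frac{r^3}{12}-\frac18\log r+\frac{\log 2}{24}+\zeta'(-1)+o(1).$$

Blackstone, Charlier and Lenells treated (A) for $n=1$ [BCL1] and (B′) for all $n$ [BCL2], in both cases without the constant. Krasovsky and Maroudas [KM] found the constant in (A) for $n=1$. We do not treat the Airy kernel on bounded intervals alone, where a soft edge survives.

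The method comes from the work of Bertola and Ruzza [BR] on the generalized Brezin–Gross–Witten (gBGW) tau function. They dress the constant jumps of a bare Bessel problem with an arbitrary phase and regard the coefficients of that phase as times. Both the time derivatives and the Virasoro constraints of the tau function are then read off the Riemann–Hilbert problem (RHP). We attach an independent phase of this kind to each gap.

Several other ingredients have antecedents. Sine kernels with a general phase appear in [KKMST]. Constants are fixed by decoupling the components in [BG, FK, KM]. The steepest descent analysis is that of [DIZ]. The new step is to deform in the enlarged space of times, where the argument of $\theta$ and the local problems can be held fixed while the endpoints move.

The rest of this section sets up the construction and states a more general result, Thm. 1.8. All proofs are in Sec. 2.

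### 1.1 The bare Bessel matrix

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and let $\mathbf e:=(1,1)^\top$. In terms of Hankel functions, set
$$p_+:=\sqrt{\pi/2}\,e^{i\pi\nu/2}H^{(1)}_\nu(\zeta),\qquad p_-:=\sqrt{\pi/2}\,e^{-i\pi\nu/2}H^{(2)}_\nu(\zeta),$$
and define
$$\Xi_\nu(\zeta):=T^{-1}\begin{bmatrix}p_+&p_-\\ \frac i2\zeta p_+'&\frac i2\zeta p_-'\end{bmatrix},\qquad T:=\begin{bmatrix}1&1\\-\frac12&\frac12\end{bmatrix}e^{-i\pi\sigma_3/4},\qquad S_\nu:=\begin{bmatrix}0&1\\-1&2\cos\pi\nu\end{bmatrix}.$$
The next proposition restates standard properties of Hankel functions, using $T^{-1}\sigma_3T=-\sigma_2$.

**Proposition 1.3.**

1. *We have $\det\Xi_\nu=1$ and $\Xi_\nu(e^{i\pi}\zeta)=\Xi_\nu(\zeta)S_\nu$. As $\zeta\to0$, $\Xi_0(\zeta)=O(\log\zeta)$.*
2. *As $\zeta\to\infty$ with $|\arg\zeta|\le\pi/2$,*
$$\Xi_\nu(\zeta)=\zeta^{\sigma_2/2}\Big(\mathbf 1+\frac1\zeta\Big(i\,\frac{1+4\nu^2}8\sigma_3-\frac{\sigma_1}4\Big)+O(\zeta^{-2})\Big)e^{i\zeta\sigma_3}.$$
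3. *The matrix $\zeta\,\Xi_\nu'\Xi_\nu^{-1}$ is a polynomial in $\zeta^2$. Hence $\Xi_\nu(h\zeta)\Xi_\nu(\zeta)^{-1}$ is analytic in $\zeta^2$ and $\log h$.*
4. *We have $\Xi_\nu(\zeta)e^{-i\pi\nu\sigma_3/2}\mathbf e=\sqrt{2\pi}\,T^{-1}\big(J_\nu(\zeta),\tfrac i2\zeta J_\nu'(\zeta)\big)^\top$.*

### 1.2 Dressing and the tau function

We call the sine case (S). There we put $\vartheta=sz$, $\nu=0$, $P_0=1$ and $\Sigma=\emptyset$, and $P_n$ is the determinant in (1.2).

In the edge cases let $\Sigma:=I_0\cup\Sigma_+\cup\Sigma_-$, where $\Sigma_\pm:=b_0+e^{\pm i\pi/3}\mathbb R_+$. The rays $\Sigma_\pm$ are oriented outwards, the real axis is oriented to the right, and the $+$ side of a contour is its left side. Define
$$M:=i\sigma_2\ \text{ on }I_0,\qquad M:=\begin{bmatrix}1&e^{2i\vartheta-i\pi\nu}\\0&1\end{bmatrix}\text{ on }\Sigma_+,\qquad M:=\begin{bmatrix}1&0\\-e^{-2i\vartheta+i\pi\nu}&1\end{bmatrix}\text{ on }\Sigma_- .$$
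Let $U$ be the piecewise constant matrix equal to
$$\mathbf 1,\qquad\begin{bmatrix}1&e^{-i\pi\nu}\\0&1\end{bmatrix},\qquad\begin{bmatrix}1&0\\e^{i\pi\nu}&1\end{bmatrix}$$
in the right, upper and lower components of $\mathbb C\setminus\Sigma$ respectively.

Now let $F$ be any function analytic near $I$. Its restrictions to different gaps need not be related.

**Riemann–Hilbert Problem 1.4.** *Find $\Gamma$, analytic off $\Sigma\cup I$, with $\det\Gamma=1$ and continuous boundary values away from the points $a_j,b_j$, such that:*

1. *$\Gamma_+=\Gamma_-M$ on $\Sigma$, and $\Gamma_+=\Gamma_-e^{iF\sigma_3}S_0e^{-iF\sigma_3}$ on $I$;*
2. *$\Gamma=O(\log|z-e|)$ at each endpoint $e$ of $I$;*
3. *in the edge cases, $\Gamma e^{i\vartheta\sigma_3}U^{-1}\Xi_\nu(w)^{-1}$ is bounded near $b_0$;*
4. *$\Gamma w^{-\sigma_2/2}$ is bounded at infinity.*

By Liouville's theorem, a solution is unique up to a constant left factor. Such a factor affects none of the quantities computed below.

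Let $\Gamma_0$ denote the solution for $I=\emptyset$. Up to a change of variable and of the position of the cut, the three edge problems for $\Gamma_0$ are of the kind studied in [BR]. Case (B) is the bare problem. Case (B′) is a Schlesinger transformation at one point, taken with a real multiplicity. Case (A) has two times and corresponds to Painlevé XXXIV.

For a unimodular matrix function $\Phi$ write
$$K[\Phi](x,y):=\frac{\det[\Phi(x)\mathbf e,\Phi(y)\mathbf e]}{2\pi i(x-y)},$$
and define the tau function
$$\tau(I,F):=\det\big(1-K[\Gamma_0e^{iF\sigma_3}]\big)_{L^2(I)}.$$

**Proposition 1.5.** *In all four cases $\Gamma_0$ exists, and $P_n/P_0=\tau(I,\vartheta-\pi\nu/2)$.*

From now on $C_j=\partial\mathcal U_j$, where the $\mathcal U_j$ are disjoint closed ellipses with foci $a_j,b_j$. We take them so thin that they avoid $\Sigma$ and that $F$ is analytic near them.

**Lemma 1.6.** *If RHP 1.4 is solvable, then $\tau\ne0$. Suppose moreover that $F$ and the endpoints of $I$ depend smoothly on a parameter $t$, with the $\mathcal U_j$ fixed. Let $v$ be analytic on the $\mathcal U_j$, with $v(e)=\dot e$ at every endpoint $e$ of $I$. Then, with $\Psi:=\Gamma e^{iF\sigma_3}$,*
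$$\frac d{dt}\log\tau=\frac1{2\pi i}\oint_C\Big(i\dot F\operatorname{tr}(\Psi^{-1}\Psi'\sigma_3)+\frac v2\operatorname{tr}(\Psi^{-1}\Psi')^2\Big)dz.\tag{1.5}$$

Here a prime denotes $\partial_z$ and a dot denotes $\partial_t$. The first term describes the time flows, and the second the Virasoro action of $v\,\partial_z$.

### 1.3 The times

We parametrize $F$ by *data* $(\phi,\omega)$. Here $\omega\in\mathbb R^n$, and on each $\mathcal U_j$
$$\phi=\sqrt{(z-a_j)(z-b_j)}\;h_j(z),$$
with $h_j$ analytic and real on the real axis. Writing $\phi_+=im$ on $I$, we set
$$g(z):=\frac{w(z)}\pi\int_I\frac{m(x)\,dx}{w(x)(x-z)},\qquad F:=\phi+\omega_j-g\quad\text{on }\mathcal U_j.\tag{1.6}$$
The jumps of $\phi$ and $g$ cancel, so $F$ is analytic on $\mathcal U_j$. The numbers $\omega_j$ and the functions $h_j$ are our times.

**Lemma 1.7.** *Every real analytic $F$ on $I$ arises from data depending linearly on $F$. If $F'>0$ on $I$, then $h_j>0$ on $I_j$ for all $j$.*

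In the bulk case a common constant in $F$ does not change $\tau$, so we normalize $\omega_1=0$. In the edge cases we put $\omega_0:=0$, and $\phi:=\vartheta+g$ near $b_0$. Thus $\omega_o=0$ in all cases.

### 1.4 The limit $s\to\infty$

Let $e$ run over the finite branch points, including $b_0$ in the edge cases. Set $\varepsilon_e=-1$ at the $a_j$ and $\varepsilon_e=1$ at the $b_j$. Set $\nu_e=\nu$ at $b_0$ and $\nu_e=0$ elsewhere. To the data we attach
$$\mathcal E:=\frac1{2\pi i}\oint_CF\phi'\,dz=\frac1\pi\int_ImF'\,dx,\qquad\Omega:=\Big(\frac{\omega_j}\pi\Big)_{j>o},\qquad\kappa_e:=\lim_{z\to e}\frac{|\phi(z)|}{|z-e|^{1/2}}.$$
We also put $\lambda:=\lim_{z\to b_0}\phi/\vartheta$, with $\lambda:=1$ in the bulk case. For the phases of Prop. 1.5 these definitions agree with (1.3), as shown in Sec. 2.5.

**Theorem 1.8.** *Let $F=sF_0+F_1$, where $F_0,F_1$ are real analytic on $I$, independent of $s$, and $F_0'>0$ on $I$. Then $\tau(I,F)=e^{\mathcal M}(1+O(s^{-1}))$ as $s\to+\infty$, where*
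$$\begin{aligned}\mathcal M:={}&-\mathcal E+\log\frac{\theta(\Omega)}{\theta(0)}+\frac18\sum_{e<e'}\varepsilon_e\varepsilon_{e'}\log|e-e'|\\&-\frac18\sum_{e\in\partial I}\log\kappa_e-\frac{1-4\nu^2}8\log\lambda+n\Big(c_0+\frac{\log2}4\Big).\end{aligned}\tag{1.7}$$

**Remark 1.9.** Each branch point contributes the power $\kappa_e^{(4\nu_e^2-1)/8}$. This is the gBGW tau function restricted to its first time, which is shown in [BR] to be proportional to $(2-t_0)^{(4\nu^2-1)/8}$.

**Remark 1.10.** In the bulk case, take $F=s\arctan z$ with $s$ an integer. Then $\tau$ is the $s\times s$ Toeplitz determinant whose symbol is the indicator of the complement of $n$ arcs. Thm. 1.8 gives its asymptotics, constant included.

## 2 Proofs

We use the theory of integrable operators [IIKS, DIZ] in the following form. Write
$$K=K[\Phi]=\frac{\mathbf h^\top(y)\mathbf f(x)}{x-y},\qquad\mathbf f:=\Phi\mathbf e,\qquad\mathbf h^\top:=\frac1{2\pi i}(1,-1)\Phi^{-1}.$$
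Suppose $1-K$ is invertible on $L^2(A)$, where $A$ is a finite union of intervals. Put $\hat{\mathbf f}:=(1-K)^{-1}\mathbf f$ and
$$Y(z):=\mathbf 1-\int_A\frac{\hat{\mathbf f}(x)\mathbf h^\top(x)}{x-z}\,dx.\tag{2.1}$$
Then $\det Y=1$ and $Y_\pm\mathbf f=\hat{\mathbf f}$. The matrix $Y\Phi$ has jump $S_0$ on $A$, and the resolvent $(1-K)^{-1}K$ has kernel $K[Y\Phi]$.

### 2.1 Proof of Prop. 1.5

In case (S) take $\Gamma_0=\mathbf 1$. In case (B) take $\Gamma_0=\Xi_\nu(sw)Ue^{-isw\sigma_3}$ and apply Prop. 1.3.

In the other two cases the rescaled kernel equals $K[\Phi]$, for the following $\Phi$. In case (B′),
$$\Phi=\Xi_\alpha(s\sqrt z)e^{-i\pi\alpha\sigma_3/2},\qquad A:=[0,b_0].$$
In case (A), let $A:=I_0$ and $r_\pm(x):=2\sqrt\pi e^{\mp i\pi/3}{\rm Ai}(e^{\mp i\pi/3}x)$, so that $r_++r_-=2\sqrt\pi\,{\rm Ai}(-x)$. Then
$$\Phi(z)=T^{-1}\begin{bmatrix}r_+&r_-\\\frac i2r_+'&\frac i2r_-'\end{bmatrix}(s^{2/3}z).$$

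Since $P_0>0$, the matrix $Y$ in (2.1) exists for this $A$. A Schur complement shows that $P_n/P_0$ is the determinant on $I$ of the kernel $K+K1_A(1-K|_A)^{-1}1_AK$. This kernel is the analytic continuation of the resolvent kernel, so it equals $K[Y\Phi]$. It therefore suffices to check that
$$\Gamma_0:=Y\Phi\,Ue^{-i\vartheta\sigma_3}$$
solves RHP 1.4 with $I=\emptyset$ and $\nu=0$.

The jumps on $\Sigma_\pm$ are immediate. On $A$ we have $U_-^{-1}S_0U_+=i\sigma_2$ and $\vartheta_++\vartheta_-=0$. In case (B′), on $z<0$, the matrix $Y\Phi U$ has jump $e^{i\pi\alpha\sigma_3}i\sigma_2$, while $\vartheta_++\vartheta_-=-\pi\alpha$. So $\Gamma_0$ has jump $i\sigma_2$ on all of $I_0$.

Condition 3 holds because $Y\Phi\,\Xi_0(w)^{-1}$ has no jump near $b_0$ and is $O(\log^2|w|)$. Condition 4 follows from the Hankel and Airy asymptotics. Indeed $\vartheta$ differs by $O(1/w)$ from $s\sqrt z-\pi\alpha/2$ in case (B′), and from $\frac23sz^{3/2}$ in case (A).

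It remains to consider $z=0$ in case (B′), where $\Gamma_0w^{-\sigma_2/2}$ has an isolated singularity. In the upper half-plane near $0$, the columns of $\Gamma_0$ are $e^{-i\vartheta}Y\Phi\,(1,0)^\top$ and $e^{i\vartheta}Y\mathbf f$. We have
$$|e^{-i\vartheta}|\asymp|z|^{\alpha/2},\qquad Y\mathbf f=\mathbf f+K\hat{\mathbf f}=O(|z|^{\alpha/2}),\qquad Y=O(|\log z|+|z|^\alpha).$$
Also $\Phi\,(1,0)^\top=c\,\mathbf f+O(|z|^{-\alpha/2}|\log z|)$ for some constant $c$. Since $\alpha>-1$, these bounds give $\Gamma_0=o(1/|z|)$. The lower half-plane is symmetric, so the singularity is removable. ∎

### 2.2 Proof of Lemma 1.6

Take $\Phi=\Gamma_0e^{iF\sigma_3}$ and $A=I$. The matrix $Y:=\Gamma\Gamma_0^{-1}$ is analytic off $I$ and bounded at infinity, so we may normalize $Y(\infty)=\mathbf 1$. Its jump is $\mathbf 1-2\pi i\,\mathbf f\mathbf h^\top$. By Plemelj's formula it has the form (2.1) with $\hat{\mathbf f}:=Y_\pm\mathbf f$, and hence $(1-K)\hat{\mathbf f}=\mathbf f$.

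The identity $\frac1{z-y}=\frac1{z-x}-\frac{x-y}{(z-x)(z-y)}$ then gives
$$(1-K)\frac{\hat{\mathbf f}}{z-\cdot}=Y(z)\frac{\mathbf f}{z-\cdot},\qquad z\notin I.\tag{2.2}$$
Since $\mathbf f$ never vanishes, the components of the functions $\mathbf f/(z-\cdot)$ span a dense subspace of $L^2(I)$. So $1-K$ has dense range. It is Fredholm of index zero, so it is invertible, and $\tau\neq0$.

First vary $F$ with $I$ fixed. Then $\dot\Phi=Z\Phi$ with $Z=i\dot F\,\Phi\sigma_3\Phi^{-1}$, and
$$\dot K(x,y)=\frac1{2\pi i}\oint_C\frac{\mathbf h^\top(y)Z(z)\mathbf f(x)}{(z-x)(z-y)}\,dz.$$
By (2.2) and the $z$-derivative of (2.1),
$$\frac d{dt}\log\tau=-\operatorname{Tr}\big((1-K)^{-1}\dot K\big)=\frac1{2\pi i}\oint_C\operatorname{tr}(Y^{-1}Y'Z)\,dz.$$
This is the first term of (1.5), because $\Psi=Y\Phi$ and $\Phi^{-1}\Phi'$ is analytic inside $C$.

Next vary an endpoint $e$ with $F$ fixed. Then $\partial_e\log\tau=-\varepsilon_eK[\Psi](e,e)$. Let $\mathsf n:=\mathbf e\,(1,-1)=\mathbf 1-S_0$, which is nilpotent. Near $e$,
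$$\Psi=\hat\Psi\Big(\mathbf 1-\frac{\varepsilon_e\mathsf n}{2\pi i}\log\big(\varepsilon_e(z-e)\big)\Big)$$
with $\hat\Psi$ analytic. Hence $\frac12\operatorname{tr}(\Psi^{-1}\Psi')^2$ is meromorphic inside $C$, with at most simple poles at the endpoints. Its residue at $e$ is
$$-\frac{\varepsilon_e}{2\pi i}\operatorname{tr}(\hat\Psi^{-1}\hat\Psi'\mathsf n)(e)=-\varepsilon_eK[\Psi](e,e).$$
This gives the second term of (1.5). ∎

### 2.3 Proof of Lemma 1.7

Regard $\omega$ as a step function on $I$, and determine it by
$$\int_I\frac{(\omega-F)\,x^k}{w\rho_+}\,dx=0,\qquad0\le k<n.$$
This linear system is nonsingular, because a nonzero real polynomial of degree less than $n$ cannot change sign in every $I_j$. Its solution is real. Put
$$g(z):=\frac{w(z)\rho(z)}{\pi i}\int_I\frac{\omega(x)-F(x)}{w(x)\rho_+(x)}\frac{dx}{x-z}.$$
Then $g/w$ is bounded, analytic off $I$, and $O(1/z)$ at infinity. On $I$ we have $g_++g_-=2(\omega-F)$. So $\phi:=F+g-\omega_j$ is bounded and changes sign across $I_j$, which gives it the required form. Formula (1.6) follows from Cauchy's formula for $g/w$.

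Now let $F'>0$. The function $\operatorname{Im}g$ is harmonic in the upper half-plane, continuous up to the boundary, and tends to $0$ at infinity. It vanishes on the real axis outside the cuts. In the edge cases it extends evenly across $(-\infty,b_0)$, since $g$ is imaginary there.

At an interior point of $I$, its upward derivative is $\operatorname{Re}g_+'=-F'<0$, so such a point cannot be a minimum. The minimum principle gives $\operatorname{Im}g\ge0$, and then $m=\operatorname{Im}g_+>0$ in the interior of $I$.

If $h_j$ vanished at an endpoint $e$, we would have $\operatorname{Im}g(e+i\eta)=-F'(e)\eta+O(\eta^{3/2})<0$ for small $\eta>0$. This is a contradiction. ∎

### 2.4 Proof of Thm. 1.8

#### 2.4.1 The path of deformation

Reduce each $\omega_j$ modulo $2\pi$ to $[0,2\pi)$. This changes neither $\tau$ nor $\mathcal M$. Write $I_j=[x_j-r_j,x_j+r_j]$. We reach the given data at $t=2$ along the following path.

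- For $0<t\le1$, the gaps are $[x_j-tr_j,x_j+tr_j]$, and
$$\phi=s\sqrt{\xi^2-1},\qquad\xi:=\frac{z-x_j}{tr_j},\qquad\omega=0.$$
Here we take $v:=(z-x_j)/t$ on $\mathcal U_j$.
- For $1\le t\le2$, the gaps are the $I_j$, and $(\phi,\omega)$ moves linearly from its value at $t=1$ to the given data. Here we take $v:=0$.

Throughout, $F$ is defined by (1.6), while $\Gamma_0$ and $C$ stay fixed. On the second part of the path, Lemma 1.7 shows that for large $s$ the function $h_j/s$ is bounded on $\mathcal U_j$ and bounded below by a positive constant on $I_j$.

We will show that for large $s$ we have $\tau\ne0$ along the path, and
$$\frac d{dt}(\log\tau-\mathcal M)=O(s^{-1})\quad\text{uniformly for }t\in(0,1)\cup(1,2).\tag{2.3}$$
All estimates in Secs. 2.4.3–2.4.6 are uniform in $t$.

#### 2.4.2 The outer parametrix

Let $\gamma:=w^2\prod_{j=1}^n\frac{z-b_j}{z-a_j}$, formed with the current endpoints. Take $\gamma^{1/4}$ analytic off the cuts and positive for $z>b_n$.

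**Lemma 2.1.** *For real $\omega$ with $\omega_o=0$ there is a matrix $N$, analytic off the cuts and continuous in $\omega$, with the following properties. It has determinant $1$, and jump $e^{i\omega_j\sigma_3}i\sigma_2e^{-i\omega_j\sigma_3}$ on $I_j$ for $o\le j\le n$. It is $O(|z-e|^{-1/4})$ at each branch point, and $Nw^{-\sigma_2/2}$ is bounded at infinity. It is unique up to a constant left factor, and*
$$W_0\,dz:=\operatorname{tr}(N^{-1}N'\sigma_3)\,dz=2\sum_{j>o}\partial_j\log\theta(\Omega)\,du_j.\tag{2.4}$$
*For $\omega=0$ one may take $N=\gamma^{\sigma_2/4}$.*

**Proof.** This is the model problem of [DIZ], normalized at a finite point. Fix $z_0>b_n$ and let $u(z):=\int_{b_o}^zdu$. With $\epsilon_1=1$ and $\epsilon_2=-1$, set
$$N_{kl}(z):=\Big[\big(\gamma(z)/\gamma(z_0)\big)^{\sigma_2/4}\Big]_{kl}\frac{\theta(0)\,\theta(\Omega+d_{kl})}{\theta(\Omega)\,\theta(d_{kl})},\qquad d_{kl}:=\epsilon_lu(z)-\epsilon_ku(z_0).$$
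The jumps follow from $\gamma_+^{1/4}=i\gamma_-^{1/4}$ and the quasi-periodicity of $\theta$. Indeed, modulo integers, $u_++u_-$ equals the $j$th column of $\mathbb B$ on $I_j$ for $j>o$, and equals $0$ on $I_o$.

We use one classical fact [Fa, Ch. I], [DIZ]. On the Riemann surface, the zero divisor of $\theta(u(\cdot)-u(z_0))$ is the zero divisor of $\sqrt{\gamma/\gamma(z_0)}+1$, with the point over $z_0$ removed. Hence the algebraic factors cancel the zeros of the denominators.

The matrix $Nw^{-\sigma_2/2}$ is single-valued and $O(|z|^{1/2})$ near infinity, so it is bounded there. Liouville's theorem gives $\det N=1$ and uniqueness.

In particular $N^{-1}N'$ does not depend on $z_0$, so we may evaluate it at $z=z_0$. There $N=\mathbf 1$, the diagonal algebraic factors have zero derivative, and $\nabla\theta(0)=0$. This gives (2.4) for $z>b_n$, and hence everywhere. ∎

We use $N=\gamma^{\sigma_2/4}$ for $t\le1$. Near a branch point $e$ of $I_j$ we write $\tilde N:=Ne^{i\omega_j\sigma_3}$, which has jump $i\sigma_2$.

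#### 2.4.3 Steepest descent

Put $\hat\Gamma:=\Gamma e^{-ig\sigma_3}$. Condition 4 of RHP 1.4 is unchanged, because $g=O(1/w)$. The jump on $I_0$ is unchanged, and on $\Sigma_\pm$ the phase $\vartheta$ is replaced by $\vartheta+g$. On the $j$th gap the jump is
$$\begin{bmatrix}0&e^{2i\omega_j}\\-e^{-2i\omega_j}&2e^{-2m}\end{bmatrix}.$$

In the edge cases $\operatorname{Im}g\ge0$ in the upper half-plane, because $m\ge0$ and
$$\frac{2w(z)}{x-z}=\frac1{w(x)-w(z)}-\frac1{w(x)+w(z)}.$$
So $\pm\operatorname{Im}(\vartheta+g)\ge cs|w|$ on $\Sigma_\pm$, for some $c>0$ and all large $s$. Moreover $(\vartheta+g)/(sw)$ is analytic and bounded near $b_0$, and its value at $b_0$ is bounded below by a positive constant.

Fix a small $\eta>0$. Draw discs of radius $\eta\min(t,1)$ around the endpoints of the gaps, and of radius $\eta$ around $b_0$. In each disc $\phi^2$ is conformal and $|\arg(\varepsilon_e\phi)|\le\pi/2$. On each boundary circle $|\phi|\asymp s$. On the gaps outside the discs $m\ge cs$. For $t\le1$, these statements near the gaps follow by passing to the variable $\xi$.

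In the disc around $e$, with $\varepsilon=\varepsilon_e$, define the local parametrix
$$\Pi_e:=\tilde N\,(\varepsilon\phi)^{-\varepsilon\sigma_2/2}\;\Xi^{(e)}\,e^{-i(\phi+\omega_j)\sigma_3},\qquad\Xi^{(e)}:=\begin{cases}\Xi_0(\phi)&e=b_j,\ j\ge1,\\ \sigma_1\Xi_0(-\phi)\sigma_1&e=a_j,\\ \Xi_\nu(\phi)\,U&e=b_0.\end{cases}$$
The prefactor $\tilde N(\varepsilon\phi)^{-\varepsilon\sigma_2/2}$ has no jump and is $O(|z-e|^{-1/2})$, so it is analytic. By Prop. 1.3 and the identity $\sigma_1S_0^{-1}\sigma_1=S_0$, the matrix $\Pi_e$ has exactly the jumps and the local behaviour required of $\hat\Gamma$.

On the circles, and on the gaps outside the discs, $N^{\pm1}$ is bounded. For $t\le1$ this holds because $|\gamma|\asymp1$ there. On the circles we therefore have
$$\Pi_eN^{-1}=\mathbf 1+D_e+O(s^{-2}),\qquad D_e:=\frac{\tilde NB_e\tilde N^{-1}}\phi,\qquad B_e:=i\,\frac{1+4\nu_e^2}8\sigma_3-\frac{\varepsilon_e}4\sigma_1.\tag{2.5}$$
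Since $B_e$ anticommutes with $\sigma_2$, the matrix $D_e$ is meromorphic in the disc, with at most a simple pole at $e$.

We look for $\hat\Gamma$ in the form $R\,\Pi_e$ inside the discs and $RN$ outside, with $R(\infty)=\mathbf 1$. The jumps of $R$ are given by (2.5) on the circles. They are exponentially close to $\mathbf 1$ on the remaining parts of the gaps and of $\Sigma_\pm$. Hence they equal $\mathbf 1+O(s^{-1})$ in $L^1\cap L^\infty$.

The $L^2$ norm of the Cauchy operator on this contour is bounded uniformly in $t$. Indeed, each connected component is a dilate of a fixed contour, and different components stay a fixed distance apart. The Neumann series therefore produces $R$ for all large $s$, and in a fixed neighbourhood of $C$
$$R=\mathbf 1+R_1+O(s^{-2}),\qquad R_1(z):=\sum_e\frac{\operatorname{res}_eD_e}{z-e}=O(s^{-1}).\tag{2.6}$$
By Cauchy's estimates, (2.6) may be differentiated in $z$. In particular RHP 1.4 is solvable along the whole path, so $\tau\neq0$ by Lemma 1.6.

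#### 2.4.4 The term of order $s^2$

Put
$$\mathcal A:=\hat\Gamma^{-1}\hat\Gamma',\qquad W:=\operatorname{tr}(\mathcal A\sigma_3),\qquad\psi:=\dot\phi+v\phi'.$$
On $\mathcal U_j$ we have $\psi=0$ for $t<1$, and $\psi=\dot\phi$ for $t>1$. Since $\Psi=\hat\Gamma e^{i(\phi+\omega_j)\sigma_3}$, formula (1.5) becomes
$$\frac d{dt}\log\tau=\frac1{2\pi i}\oint_C\Big(-2\dot F\phi'-v\phi'^2+i(\dot F+v\phi')W+\frac v2\operatorname{tr}\mathcal A^2\Big)dz.$$

The function $\dot gg'$ is analytic outside $C$ and $O(z^{-2})$ at infinity, so $\oint_C\dot gg'\,dz=0$. The function $\psi\phi'$ is analytic inside $C$. Substituting $g=\phi+\omega-F$, we obtain
$$\oint_C(\dot F\phi'+F'\dot\phi)\,dz=\oint_C\dot\phi\phi'\,dz=-\oint_Cv\phi'^2\,dz.$$
Consequently
$$2\pi i\,\dot{\mathcal E}=\oint_C(\dot F\phi'-F'\dot\phi)\,dz=\oint_C(2\dot F\phi'+v\phi'^2)\,dz.$$
We arrive at the exact identity
$$\frac d{dt}(\log\tau+\mathcal E)=\underbrace{\frac1{2\pi}\oint_C(\psi+\dot\omega-\dot g)\,W\,dz}_{=:\mathcal T_1}+\underbrace{\frac1{4\pi i}\oint_Cv\operatorname{tr}\mathcal A^2\,dz}_{=:\mathcal T_2}.\tag{2.7}$$

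#### 2.4.5 The time flows

On $C$ we have $\psi=O(s)$, $\dot g=O(s)$ and $\dot\omega=O(1)$. For $t<1$, the bound on $\dot g$ follows by substituting $x=x_j+tr_j\xi$ in (1.6). By (2.6),
$$W=W_0+W_1+O(s^{-2}),\qquad W_1:=\operatorname{tr}(R_1'N\sigma_3N^{-1})=O(s^{-1}).$$
Both $W_0$ and $W_1$ change sign across the cuts.

By (2.4), $\psi W_0$ is analytic inside $C$. Likewise $\dot gW_0$ is analytic outside $C$ and is $O(z^{-2})$. So the contribution of $W_0$ to $\mathcal T_1$ is exactly
$$\frac1{2\pi}\sum_j\dot\omega_j\oint_{C_j}W_0\,dz=\frac d{dt}\log\frac{\theta(\Omega)}{\theta(0)}.$$
For $t<1$ both sides vanish, and for $t>1$ the matrix $\mathbb B$ is constant.

The function $\dot gW_1$ is $O(z^{-2})$ at infinity, and its only possible singularity outside $C$ is a pole at $b_0$. Set $\psi:=\dot g=\dot\phi$ near $b_0$. The contribution of $W_1$ to $\mathcal T_1$ is then
$$i\sum_e\operatorname{res}_e(\psi W_1)+O(s^{-1}),$$
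where the sum runs over all finite branch points.

The matrix $\psi N\sigma_3N^{-1}$ is analytic at $e$, so in the residue at $e$ we may replace $R_1$ by $D_e$. The analyticity of the prefactor of $\Pi_e$ gives
$$\tilde N^{-1}\tilde N'=\frac{\varepsilon_e\sigma_2}{4(z-e)}+O(|z-e|^{-1/2}).$$
Using $\operatorname{tr}([\sigma_2,B_e]\sigma_3)=i\varepsilon_e$, we find
$$\begin{aligned}\psi\operatorname{tr}(D_e'N\sigma_3N^{-1})&=\frac\psi\phi\Big(\operatorname{tr}\big([\tilde N^{-1}\tilde N',B_e]\sigma_3\big)-\frac{\phi'}\phi\operatorname{tr}(B_e\sigma_3)\Big)\\&=\frac\psi\phi\Big(\frac i4-i\,\frac{1+4\nu_e^2}8\Big)\frac1{z-e}+O(|z-e|^{-1/2}).\end{aligned}$$
Therefore
$$\mathcal T_1=\frac d{dt}\log\frac{\theta(\Omega)}{\theta(0)}-\sum_e\frac{1-4\nu_e^2}8\,\frac\psi\phi(e)+O(s^{-1}).\tag{2.8}$$
At $b_0$ we have $(\psi/\phi)(b_0)=\dot\lambda/\lambda$. At an endpoint of a gap, $(\psi/\phi)(e)$ equals $\dot\kappa_e/\kappa_e$ for $t>1$, and equals $0$ for $t<1$.

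For $t>1$ the endpoints are fixed and $\mathcal T_2=0$. So (2.7) and (2.8) prove (2.3) in this range.

#### 2.4.6 The Virasoro flow

Let $t<1$. Since $v$ is of order $1/t$ on $C$, a direct use of (2.6) would give an error $O(1/(st))$, which is not integrable at $t=0$. We gain a factor $t$ from the fact that the local problem does not depend on $t$.

Let $X$ be the matrix $\hat\Gamma$ of the bulk problem in the variable $\xi$, with the single gap $[-1,1]$ and the data $(s\sqrt{\xi^2-1},0)$. Normalize it by $X(\infty)=\mathbf 1$. By Sec. 2.4.3, outside a fixed neighbourhood of $[-1,1]$,
$$X=\Big(\mathbf 1+O\big(1/(s|\xi|)\big)\Big)X_0,\qquad X_0:=\Big(\frac{\xi-1}{\xi+1}\Big)^{\sigma_2/4}.$$
Regard $X$ and $X_0$ as functions of $z$. On $\mathcal U_j$ they have the same jumps as $\hat\Gamma$ and $N$ respectively. The endpoint singularities of the quotients are removable, so
$$H:=\hat\Gamma X^{-1},\qquad H_0:=NX_0^{-1}$$
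are analytic on $\mathcal U_j$.

We have $\operatorname{tr}\mathcal A^2=\operatorname{tr}(H^{-1}H'+X'X^{-1})^2$. The square of the first summand is analytic inside $C_j$. The square of the second is analytic outside $C_j$ and is $O(z^{-4})$. So only the cross term contributes:
$$\oint_{C_j}v\operatorname{tr}\mathcal A^2\,dz=\frac2t\oint_{C_j}(z-x_j)\operatorname{tr}(H^{-1}H'\,X'X^{-1})\,dz.$$
The same identity holds with $N^{-1}N'$, $H_0$, $X_0$ in place of $\mathcal A$, $H$, $X$.

Near $C_j$ we have $|\xi|\asymp1/t$. Together with (2.6), this gives
$$H^{-1}H'=H_0^{-1}H_0'+O(1/s),\qquad H_0^{-1}H_0'=O(1),$$
$$X'X^{-1}=X_0'X_0^{-1}+O(t/s),\qquad X_0'X_0^{-1}=O(t).$$
Hence replacing $\mathcal A$ by $N^{-1}N'$ in $\mathcal T_2$ costs only $O(s^{-1})$.

Since $N^{-1}N'=\frac{\sigma_2}4\sum_e\frac{\varepsilon_e}{z-e}$, a residue computation gives
$$\begin{aligned}\mathcal T_2&=\frac1{2\pi i}\oint_C\frac v{16}\Big(\sum_e\frac{\varepsilon_e}{z-e}\Big)^2dz+O(s^{-1})\\&=\frac n{8t}+\frac18\frac d{dt}\sum_{e<e'}\varepsilon_e\varepsilon_{e'}\log|e-e'|+O(s^{-1}).\end{aligned}$$
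At both endpoints of the $j$th gap, $\kappa_e=s\sqrt{2/(tr_j)}$. Thus
$$\frac n{8t}=-\frac18\frac d{dt}\sum_{e\in\partial I}\log\kappa_e.$$
Together with (2.7) and (2.8), this proves (2.3) for $t<1$.

#### 2.4.7 The limit $t\to0$

Fix a large $s$. We have $\frac1\pi\int_{-1}^1\frac{\sqrt{1-x^2}}{x-\xi}dx=\sqrt{\xi^2-1}-\xi$, and $\int m\,dx=O(t)$. So (1.6) gives $F=s\xi+O(t)$ on $\mathcal U_j$.

Use $\xi\in[-1,1]$ as the coordinate on each gap. The off-diagonal blocks of the kernel $K[\Gamma_0e^{iF\sigma_3}]$ are then $O(t)$. Because $\det\Gamma_0(x_j)=1$, the diagonal blocks converge uniformly to $\frac{\sin s(\xi_1-\xi_2)}{\pi(\xi_1-\xi_2)}$. Hence
$$\lim_{t\to0}\tau=\big(\det(1-K_{\sin})_{L^2(-s,s)}\big)^n.$$

In $\mathcal M$ we have $\Omega=0$, $\lambda\to1$ and $\mathcal E\to ns^2/2$. In the double sum of (1.7), the terms coupling different cuts cancel in the limit. The remaining logarithms from the $j$th gap add up to
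$$-\frac18\log(2tr_j)-\frac14\log\Big(s\sqrt{2/(tr_j)}\Big)=-\frac14\log(2s).$$
Therefore
$$\lim_{t\to0}\mathcal M=n\Big(-\frac{s^2}2-\frac14\log s+c_0\Big).$$

Choose the continuous branch of $\log\tau$ that is real in the limit $t\to0$. By (1.1), $\lim_{t\to0}(\log\tau-\mathcal M)=O(s^{-1})$. Integrating (2.3) over $(0,2)$ proves Thm. 1.8. ∎

### 2.5 Proof of Thms. 1.1 and 1.2

Apply Thm. 1.8 to $F=\vartheta-\pi\nu/2$. In all four cases the coefficient of $s$ in $F$ has positive derivative on $I$. By Prop. 1.5, $\tau=P_n/P_0$.

Consider the function $w\rho\,(F+g)'$. It has no jumps and is bounded at the branch points. It differs from $w\rho\,\vartheta'$ by $w\rho g'$, which is $O(z^{n-1})$ at infinity and has no poles. So it is rational, and it differs from $Q^*$ by a polynomial of degree less than $n$; in case (S) we take $Q^*=sz^n$. Since $F+g$ is single-valued along each $C_j$, the period conditions hold. Hence
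$$(F+g)'=\frac Q{w\rho},$$
where $Q=sq$ in case (S).

The function $F+g$ equals $\omega_j$ at $a_j$ and $b_j$ for $j\ge1$. In the edge cases it equals $-\pi\nu/2$ at $b_0$. So $\mathcal E$, $\Omega$ and $\lambda$ are given by (1.3). In case (S) we get $\Omega=sV$, and a residue at infinity gives $\mathcal E=\mathsf as^2$.

Finally, $\kappa_e=2|Q(e)|\prod_{e'\ne e}|e-e'|^{-1/2}$. Therefore
$$\begin{aligned}&\frac18\sum_{e<e'}\varepsilon_e\varepsilon_{e'}\log|e-e'|-\frac18\sum_{e\in\partial I}\log\kappa_e\\&\qquad=\frac14\log\Delta-\frac18\sum_{j=1}^n\log|Q(a_j)Q(b_j)|-\frac n4\log2-\frac18\log|\rho(b_0)|,\end{aligned}$$
where the last term is absent in case (S). Substituting this into (1.7) gives (1.2) and (1.4). ∎

## A Two checks in genus one

**The Airy kernel.** Take $n=1$ in case (A), and write $Q=sq$. Adding the asymptotics of $\log P_0$ to (1.4) gives the logarithmic term $-\frac12\log s^{2/3}$ and the constant term
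$$\frac14\log(b_1-b_0)-\frac18\log|2q(b_0)q(a_1)q(b_1)|+c_0+\frac{\log2}{24}+\zeta'(-1).$$
This recovers the result of [KM].

**The Bessel kernel.** The Bessel kernels with $\alpha=\mp\frac12$ are the even and odd parts of the sine kernel. So for $I=[a^2,b^2]$, the product of the two determinants of case (B) equals the sine determinant on $s([-b,-a]\cup[a,b])$.

The Bessel curve has complementary modulus $k'=a/b$ and period $\mathbb B$, and the sine curve has period $2\mathbb B$. In Jacobi's notation,
$$\theta_3(x+\tfrac14|\mathbb B)\,\theta_3(x-\tfrac14|\mathbb B)=\theta_3(2x|2\mathbb B)\,\theta_4(0|2\mathbb B).$$
With this identity, the compatibility of (1.2) and (1.4) reduces to
$$\frac{\theta_3(0|2\mathbb B)\,\theta_4(0|2\mathbb B)}{\theta_3(0|\mathbb B)^2}=k'^{1/4}\sqrt{\frac{1+k'}2},$$
which is Landen's transformation.
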